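# Dual billiards on conics: degree growth, explicit dynamics and local rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glutsyuk proved that every meromorphic dual billiard on a conic defines a birational map. He also proved that in the exotic integrable cases with elliptic fibres this map acts by translations. We compute the degrees of all iterates for every meromorphic dual billiard on a conic, classify the cases of zero entropy, and prove a sharp entropy gap. We identify the exotic translations and obtain Cayley closure conditions. Finally, we prove that an algebraic dual billiard on a conic is rationally integrable as soon as it has a germ of meromorphic first integral at one point.

## 1. Introduction

### Setting

Let $\gamma=\{w=z^2\}\subset\mathbb{CP}^2$, and let $L_x$ be its tangent line at $P_x=(x,x^2)$. A *dual billiard* on $\gamma$ is a family of nontrivial projective involutions $\sigma_x$ of $L_x$ fixing $P_x$. In the coordinate $u=z-x$,
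$$\sigma_x(u)=-\frac{u}{1+2g(x)u}.$$
Our $2g$ is the function $f$ of [G1, G2]. The billiard is *meromorphic* if $g$ is rational, and *algebraic* if $g$ is a holomorphic germ of an algebraic function. A *first integral* is a nonconstant function $R(z,w)$ whose restriction to each $L_x$ is $\sigma_x$-invariant. The billiard is *rationally integrable* if it has a rational first integral.

A pair $(x,y)\in\mathbb P^1\times\mathbb P^1$ encodes the point $L_x\cap L_y=(\frac{x+y}2,xy)$ of the line $L_y$. The billiard map is $F:(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$, where
$$\frac1{x_{n+1}-x_n}=\frac1{x_n-x_{n-1}}-g(x_n).\tag{1}$$

A Möbius change of parameter $\varphi$ replaces $g$ by $(g\circ\varphi)\varphi'-\varphi''/\varphi'$. So the poles of a meromorphic billiard, their orders and their residues are well defined on all of $\mathbb P^1$. Taking $\varphi=1/x$ shows that **the residues sum to 2**.

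### Previous results

Glutsyuk [G1] proved that rationally integrable dual billiards exist only on conics. Up to complex projective equivalence they are the following.

| type | $g$ | residues |
|---|---|---|
| pencil of conics | $p'/(2p)$, $p$ a polynomial, $\deg p\le4$ | positive multiples of $\frac12$ |
| a | $(1-\frac1m)/x$, $m\ge3$ an integer | $1-\frac1m,\ 1+\frac1m$ |
| b | $\frac{5x-3}{4x(x-1)}$ | $\frac34,\frac12,\frac34$ at $0,1,\infty$ |
| c | $\frac{2x^2}{x^3-1}$ | $\frac23,\frac23,\frac23$ |
| d | $\frac{7x-4}{6x(x-1)}$ | $\frac23,\frac12,\frac56$ at $0,1,\infty$ |

The last three have the integrals
$$R_b=\frac{(w-z^2)^2}{(w+3z^2)(z-1)(z-w)},\qquad R_c=\frac{(w-z^2)^3}{(1+w^3-2zw)^2},$$
$$R_d=\frac{(w-z^2)^3}{(w+8z^2)(z-1)(w+8z^2+4w^2+5wz^2-14zw-4z^3)}.$$

In [G2], Glutsyuk proved that $F$ is birational for every rational $g$, and he solved the dynamics in type a. In types b, c, d he showed that the components of a generic fibre $\{R(\frac{x+y}2,xy)=\lambda\}$ are elliptic curves on which $F$ is a translation. That paper does not determine the translation, nor the type of dynamics in the non-integrable cases.

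Tabachnikov [T] conjectured that if an outer collar of a dual billiard is foliated by closed convex invariant curves, then these curves are conics of a pencil. This is proved in [G1] when the foliation has a rational first integral; see also [G3] for complex algebraic caustics. The preprint [O] gives a proof of the near-boundary Birkhoff conjecture, which is the case of Euclidean reflection in a closed table.

### New results

Define the *signature* $(m_1,\dots,m_k)$ of a meromorphic billiard as follows.

- A simple pole with residue $1-1/m$, where $m\ge2$ is an integer, has *index* $m$ and contributes one entry $m$.
- Any other pole has index $\infty$. If its order is $\kappa$, it contributes $\kappa$ entries $\infty$.

Let $d_n$ be the degree of $x_n(x_0,x_1)$ in $x_1$. Since $x_2$ is a Möbius function of $x_0$, the function $x_n$ has bidegree $(d_{n-1},d_n)$ for $n\geq1$. Thus $\delta=\limsup d_n^{1/n}$ is the dynamical degree of $F$, and $\log\delta$ is its algebraic entropy. Write $[m]=1+s+\dots+s^{m-1}$ and $[\infty]=1/(1-s)$.

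**Theorem A.** *For every meromorphic dual billiard on a conic,*
$$\sum_{n\ge0}d_ns^n=\frac{s}{(1-s)\chi(s)},\qquad \chi(s)=1+s-k+\sum_{i=1}^k\frac1{[m_i]}.\tag{2}$$
*One has $\delta=1$ exactly in the following cases.*

| signature | billiard | $d_n$ for $n\ge1$ |
|---|---|---|
| $(\infty)$ | pencil | $1$ |
| $(m,\infty)$, $m<\infty$ | pencil ($m=2$), type a ($m\ge3$) | $\min(n,m)$ |
| $(\infty,\infty)$ | $g=1$, or $g=r/x$ with $r\notin\{1\pm\frac1m:m\ge1\}$ | $n$ |
| $(2,2,\infty)$ | pencil | $2n-1$ |
| $(2,2,2,2)$ | pencil | $n^2$ |
| $(3,3,3)$ | type c | $\lceil3n^2/4\rceil$ |
| $(2,4,4)$ | type b | $\lceil2n^2/3\rceil$ |
| $(2,3,6)$ | type d | $\lceil3n^2/5\rceil$ |

*In every other case $\delta$ is the growth rate of the reflection group of a hyperbolic polygon with angles $\pi/m_i$. It is a Pisot number, and*
$$\delta\ge\delta_0=1.534\ldots,\qquad \delta_0^5=\delta_0^3+\delta_0^2+\delta_0+1.$$
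*This bound is attained.*

Apart from the pencil $g=1/x$, the third row consists of billiards of zero entropy that are not rationally integrable.

**Theorem B.** *In types b, c, d put, respectively,*
$$(\nu,\mu)=(8-6\lambda,\ 27-27\lambda),\qquad(8,\ 27-64\lambda),\qquad(8+24\lambda,\ 27+96\lambda).$$
*Let $\lambda\in\mathbb C$ satisfy $\lambda\nu\mu\ne0$. The normalization $S$ of any component of the fibre $R=\lambda$ is isomorphic to*
$$E_\lambda:\quad Y^2=\bigl(\nu+(\nu+1)X\bigr)^2+\mu X^2(X+1),\tag{3}$$
*by an isomorphism under which $F$ becomes addition of the point $(0,\nu)$.*

Section 4 deduces closure conditions for all periods.

**Theorem C.** *Let $g$ be an algebraic germ, holomorphic at $b$. Suppose that the dual billiard has a germ of meromorphic first integral at the point $P_b$. Then $g$ is rational and the billiard is rationally integrable.*

Thus, on a conic, the classification of [G1] and the description of the dynamics in [G2] hold for algebraic billiards under a local analytic hypothesis. The integral may be transcendental, and $g$ may a priori be multivalued.

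**Corollary D.** *Consider an algebraic dual billiard that is real-analytic on a whole ellipse. Suppose an outer collar is continuously foliated by closed strictly convex invariant curves, the ellipse being a leaf. Suppose some nonconstant real-analytic function on a neighbourhood of one point of the ellipse is constant on each leaf. Then the leaves are conics of a pencil.*

We assume throughout that the curve is a conic. We make no claim about Tabachnikov's conjecture for other curves or for non-algebraic $g$.

### Sources of the methods

Theorem A uses Halburd's idea of computing degrees by counting singularity patterns [H]. Its case of three simple poles closely parallels Zander's classification of a family of quadratic Kahan maps [Z]. The formal vector field in Section 5 is an analogue of the interpolating Hamiltonian of [MM]. The passage to a homogeneous model at a pole comes from [G1]. Bernstein–Walsh estimates were used to prove divergence of normal forms in [PM].

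## 2. Preliminaries

In the coordinates $x$ and $h=y-x$,
$$F(x,h)=\Bigl(x+h,\ \frac{h}{1-hg(x+h)}\Bigr).\tag{4}$$
Near a diagonal point $(b,b)$, with $b$ not a pole, $F$ is therefore a local biholomorphism fixing the diagonal pointwise. Moreover,
$$x_n=x+nh+O(h^2).\tag{5}$$
With $T=x/h$, equation (1) becomes
$$F^*x=x\Bigl(1+\frac1T\Bigr),\qquad F^*T=T+1-F^*(xg).\tag{6}$$

**Lemma 1.** *If all poles are simple and all residues lie in $\{1\}\cup\{1\pm1/m:m\ge1\}$, then the billiard is rationally integrable.*

*Proof.* The residues are nonzero, hence at least $\frac12$, and they sum to 2.

- If one exceeds 1, the list of residues is $(2)$ or $(1-\frac1m,1+\frac1m)$.
- If the largest equals 1, the list is $(1,1)$ or $(\frac12,\frac12,1)$.
- Otherwise $\sum(1-1/m_i)=2$. The solutions are $(m_i)=(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$.

The poles and residues determine $g$. If all residues are multiples of $\frac12$, then $g=p'/(2p)$. In the remaining cases there are at most three poles, and a Möbius transformation gives type a, b, c or d. ∎

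## 3. Proof of Theorem A

Choose the coordinate so that $\infty$ is not a pole. Fix a generic $b$, and let $x_n(t)$ be the solution of (1) with $x_0=b$, $x_1=t$. Then $d_n=\deg x_n(t)$. By (5), no $x_n$ is identically equal to a pole or to $x_{n+1}$.

Say that $t_0\in\mathbb P^1$ *enters* the pole $a$ *at time* $j$ if $x_{j-1}(t_0)\ne a=x_j(t_0)$. Below, $\operatorname{ord}$ is the order of vanishing at $t_0$.

**Lemma 2.** *Suppose $t_0$ enters a pole $a$ of order $\kappa$ at time $j$.*

1. *If $a$ has finite index $m$, then $x_{j+m}(t_0)\neq a$. The functions $x_n-a$ for $j\le n<j+m$ and $x_{n+1}-x_n$ for $j\le n<j+m-1$ all have the same order.*
2. *If $a$ has infinite index, then for all $n\ge j$ we have $x_n(t_0)=a$ and $\operatorname{ord}(x_{n+1}-x_n)=\kappa\operatorname{ord}(x_n-a)$.*

*Proof.* Translate $a$ to $0$. Put $\varepsilon=x_j$ and $p_n=1/(x_{n+1}-x_n)$. The function $p_{j-1}$ is bounded at $t_0$.

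Suppose $\kappa\ge2$ and $g(x)\sim cx^{-\kappa}$. By (1) and induction,
$$p_n\sim-(n-j+1)c\,\varepsilon^{-\kappa},\qquad x_{n+1}\sim\varepsilon\qquad(n\ge j).$$
This proves (2) of the lemma for multiple poles.

Now suppose $g(x)=(1-\theta)/x+O(1)$ with $\theta\ne1$. Put $T_n=x_np_n$, so that $T_{j-1}=-1+O(\varepsilon)$. As long as $x_j,\dots,x_n$ are $O(\varepsilon)$, equation (6) gives
$$T_n=-1+(n-j+1)\theta+O(\varepsilon).$$
If $T_n(t_0)\ne0$, then $x_{n+1}-x_n=x_n/T_n$ has the same order as $x_n$, and $x_{n+1}=O(\varepsilon)$. For a pole of infinite index this continues forever, as required.

If $\theta=1/m$, then $T_n(t_0)\notin\{0,-1\}$ for $j\le n<j+m-1$. For these $n$, the function $x_{n+1}=x_n(1+1/T_n)$ has the same order as $x_n$. Finally $T_{j+m-1}=O(\varepsilon)$, so $p_{j+m-1}$ is bounded and $x_{j+m}(t_0)\ne0$. ∎

### The generating function

Put $D(s)=\sum d_ns^n$. The map $t\mapsto(x_n,x_{n+1})$ pulls the diagonal back to a divisor of degree $d_n+d_{n+1}$. We count this divisor according to the common value of $x_n(t_0)$ and $x_{n+1}(t_0)$.

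*The value is not a pole.* Applying $F^{-1}$ repeatedly shows that $t_0=b$. By (5), this point contributes exactly 1.

*The value is a pole $a$ of infinite index and order $\kappa$.* Every solution of $x_n(t)=a$ entered $a$ at some time $j\le n$. By Lemma 2 the contribution is $\kappa d_n$.

*The value is a pole $a$ of finite index $m$.* Let $Z_j$ be the sum of $\operatorname{ord}(x_j-a)$ over the points entering $a$ at time $j$, with $Z_j=0$ for $j\le0$. Counting the solutions of $x_n(t)=a$ gives
$$d_n=Z_n+\dots+Z_{n-m+1}.$$
The contribution to the diagonal is $Z_n+\dots+Z_{n-m+2}$. Its generating function is therefore $D\,[m-1]/[m]$.

Since $s[m-1]/[m]=1-1/[m]$ and $s=1-1/[\infty]$, adding the contributions gives
$$(1+s)D=\frac{s}{1-s}+D\sum_{i=1}^k\Bigl(1-\frac1{[m_i]}\Bigr).$$
This is formula (2).

### The table

The residues sum to 2. So if $k\le2$, the signature is $(\infty)$ or $(m,\infty)$ with $m\le\infty$. Then $\chi=1$ or $\chi=1/[m]$, which gives the first three rows. For the normal forms, move two simple poles to $0,\infty$, or move a double pole to $\infty$ and rescale.

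For $(2,2,\infty)$ the residues are $\frac12,\frac12,1$, and $\chi=(1-s)/(1+s)$. Hence $d_n=2n-1$.

If all $m_i$ are finite, the signature is one of the last four in the table. With $N=\max m_i\in\{2,3,4,6\}$, expansion gives
$$\chi=\frac{(1-s)(1-s^{N-1})}{[N]}.$$
Thus, for $n\ge1$, the difference $d_{n+1}-2d_n+d_{n-1}$ equals 2 if $N-1$ divides $n$, and equals 1 otherwise. The sequence $\lceil Nn^2/(2N-2)\rceil$ has the same second differences and the same initial values $0,1$.

### The remaining cases

Now $k\ge3$ and some $m_i$ is infinite. By (2), a zero $s_0\in(0,1)$ of $\chi$ forces $\delta\ge1/s_0$. Note that $\chi(0)=1$.

If $k\ge4$, then $\chi(s)\le1-3s/(1+s)$ on $(0,1)$, so $\delta\ge2$.

If the signature is $(p,q,\infty)$ with $p\le q\le\infty$, then
$$\chi=\frac{1-([p]-1)([q]-1)}{[p][q]}.$$
The pair $(p,q)=(2,2)$ is in the table. The pairs $(2,3)$, $(2,4)$, $(3,3)$ cannot occur, because the third pole would have residue $\frac56$, $\frac34$, $\frac23$ and hence finite index. For every other pair,
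$$([p]-1)([q]-1)\ge s^2+s^3+s^4+s^5\qquad(0<s<1).$$
Hence $\delta\ge\delta_0$. Equality holds for $(2,5,\infty)$. This signature is realized by $g=\frac1{2x}+\frac4{5(x-1)}$, whose residue at infinity is $\frac7{10}$.

In all these cases $\sum(1-1/m_i)>2$, so there is a noncompact hyperbolic polygon of finite area with angles $\pi/m_i$. By Steinberg's formula [S], the growth series $W$ of its reflection group satisfies
$$\frac1{W(s)}=1-\frac{ks}{1+s}+\sum_{m_i<\infty}\frac{s^{m_i}}{(1+s)[m_i]}=\frac{\chi(s)}{1+s}.$$
Thus $D=sW/(1-s^2)$, and $\delta$ is the growth rate of this group. Floyd [F] proved that the growth rate of a noncompact hyperbolic Coxeter polygon of finite area is a Pisot number. ∎

## 4. Proof of Theorem B

By [G2, §§2.4–2.6], $S$ is an $F$-invariant elliptic curve on which $F$ is a translation. It suffices to find a point $O\in S$ and an isomorphism $S\to E_\lambda$ such that $X(O)=\infty$ and $X(F(O))=0$. After changing the sign of $Y$ if necessary, we then have $F(O)=(0,\nu)$. Write $\Delta(X)$ for the right side of (3).

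### Types b and d

We use the following results of [G2, §§2.4, 2.6]. The plane curve $R=\lambda$ has a rational parameter $t$, and $S$ is its double cover $v^2=q(t)$. In type b,
$$z=\frac{t((1-\lambda)t+\lambda)}{\lambda(t-1)(4-t)},\qquad \frac w{z^2}=\frac{(3\lambda-t)(t-1)}{(1-\lambda)t+\lambda},$$
$$q=((1-\lambda)t+\lambda)(t^2-4\lambda t+4\lambda).$$
In type d,
$$z=-\frac{(\lambda t-1)(\lambda t^2+12\lambda t-9)}{\lambda t(t+3)((8\lambda+1)t-5)},\qquad \frac w{z^2}=-\frac{(\lambda t^2+4\lambda t-1)((8\lambda+1)t-5)}{(\lambda t-1)^2(t+4)},$$
$$q=(t+4)\bigl((9\lambda^2+\lambda)t^3+(36\lambda^2-3\lambda)t^2-36\lambda t+9\bigr).$$

Let $O$ be the ramification point over $t=\infty$ in type b, and over $t=-4$ in type d. At $O$ the function $z$ is finite and $w$ has a pole. Hence $x,y\to\infty$ and $y/x\to-1$.

The pole of the billiard at infinity has index $m=4$ in type b and $m=6$ in type d. Apply (6) in the coordinate $1/x$. We have $T=-\frac12$ at $O$, so $T=-\frac12+\frac1m$ at $F(O)$. At $F(O)$, therefore, $x$ and $y$ are both infinite, and $x/y=1+1/T$ equals $-3$ in type b and $-2$ in type d. It follows that $z$ has a pole at $F(O)$, and that $w/z^2=4xy/(x+y)^2$ takes there the value $-3$ or $-8$, respectively.

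In type b the poles of $z$ are $t=1,4$, where $w/z^2=0,-3$. So $F(O)$ lies over $t=4$. The substitution $t=4+3X$ gives $q=\Delta(X)$.

In type d the poles of $z$ are $t=0,\,-3,\,5/(8\lambda+1)\in\mathbb P^1$, where $w/z^2=-\frac54,\,-8,\,0$. So $F(O)$ lies over $t=-3$. The substitution $t=-12(X+1)/(3X+4)$ gives $q=36\Delta(X)/(3X+4)^4$.

In both types $X(O)=\infty$ and $X(F(O))=0$.

### Type c

On phase space $R_c=-1/(64H^2)$, where
$$H=\frac{(x^2y-1)(xy^2-1)}{(y-x)^3}.$$
In the birational coordinates $x$ and $U=(x^2y-1)/(y-x)$ we have $H=U(U^2-x)/(x^3-1)$. So $S$ is the cubic
$$U^3-xU=\eta(x^3-1),\qquad \eta^{-2}=-64\lambda,$$
which is smooth for $\lambda\ne27/64$.

Take $O=(x,U)=(1,0)$. The coordinate $T$ at the pole $x=1$ is
$$T=\frac{x-1}{y-x}=\frac{U-x^2}{x^2+x+1}.$$
It equals $-\frac13$ at $O$. By (6) we have $x=1$ and $T=0$ at $F(O)$, so $F(O)=(1,1)$.

The function $\ell=(x-1)/U$ equals $-1/(3\eta)$ at $O$ and $0$ at $F(O)$. Substituting $x=1+\ell U$ in the cubic and dividing by $U$ gives
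$$(1-\eta\ell^3)U^2-\ell(1+3\eta\ell)U-(1+3\eta\ell)=0.$$
With $X=-4\eta\ell/(1+3\eta\ell)$, the discriminant is
$$(1+3\eta\ell)(4+\ell^2-\eta\ell^3)=\frac{16\bigl((3X+4)^3+\eta^{-2}X^2(X+1)\bigr)}{(3X+4)^4}=\frac{16\Delta(X)}{(3X+4)^4}.$$
Again $X(O)=\infty$ and $X(F(O))=0$. ∎

### Closure conditions

Expand $\sqrt{\Delta(X)}=\sum c_jX^j$. By Cayley's criterion [GH], for $n\ge3$ the map $F^n$ is the identity on the fibre if and only if
$$\det(c_{i+j})_{i,j=1}^{l}=0\quad(n=2l+1),\qquad\det(c_{i+j+1})_{i,j=1}^{l-1}=0\quad(n=2l).$$

Small periods can be read from the Tate normal form $y^2+(1-\mathsf c)xy-\mathsf by=x^3-\mathsf bx^2$. Completing the square and putting $x=-\mathsf bX$ identifies it with (3), where $\mathsf b=-\mu/(4\nu^2)$ and $\mathsf c=-1/\nu$. The marked point has order at least 4. Orders $4,5,6,7$ correspond respectively to
$$\mathsf c=0,\qquad \mathsf b=\mathsf c,\qquad \mathsf b=\mathsf c+\mathsf c^2,\qquad \mathsf b^2-\mathsf{bc}=\mathsf c^3;$$
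see [K]. Consequently the smallest period on an elliptic fibre is:

- 5 in type b, attained only at $\lambda=-5/3$;
- 5 in type c, attained only at $\lambda=-5/64$;
- 7 in type d, attained only at $\lambda=-7/96$.

## 5. Proof of Theorem C

We attach to $g$ a formal series that converges if there is a local integral. We carry this convergence to the singularities of $g$, where it can be tested on explicit models.

### 5.1. The formal series

Let $\mathcal K$ be the field of meromorphic germs at $x=b$. By (4) and Taylor's formula, $F^*$ acts on $\mathcal K((h))$, and $F^*-1$ raises the order in $h$. So each coefficient of $(F^*)^n\phi$ is a polynomial in $n$. Differentiating at $n=0$ gives a derivation
$$V=\sum_{i\ge1}\frac{(-1)^{i-1}}i(F^*-1)^i=V(x)\,\partial_x+V(h)\,\partial_h,$$
which commutes with $F^*$. We have $V(x)=h+O(h^2)$ and $V(h)=gh^2+O(h^3)$. Put
$$A[g]=\frac{V(h)}{V(x)}=\sum_{j\ge1}A_j[g]\,h^j.$$

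Give $g^{(i)}$ weight $i+1$ and $h$ weight $-1$. By (4), $F^*$ preserves weights in $\mathbb Q[g,g',\dots][[h]]$. Since $(F^*-1)x=h$, both $V(x)$ and $V(h)$ have weight $-1$. Hence **$A_j$ is a universal polynomial in $g,g',g'',\dots$, homogeneous of weight $j$.**

**Lemma 3.** *If there is a germ of meromorphic first integral at $P_b$, then $|A_j|\le M^j$ on a fixed neighbourhood of $b$, for some $M$.*

*Proof.* The integral lifts to a nonconstant meromorphic germ $H(x,h)$ at $(b,0)$ with $F^*H=H$. Then $VH=0$, that is, $H_x+AH_h=0$. Since $H$ is nonconstant, $H_h\not\equiv0$. So the formal power series $A\in\mathbb C[[x-b,h]]$ is a quotient of convergent power series. It is therefore convergent, by Weierstrass division. Cauchy's estimates give the bound. ∎

### 5.2. Three divergent models

**Lemma 4.** *Let $\xi$ be holomorphic near $\infty$, let $\theta\ne0$, and suppose that $\psi(T)=\xi(T+\theta)-\xi(T)$ is rational. Then no coset of $\theta\mathbb Z$ contains exactly one pole of $\psi$.*

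*Proof.* Let $T_0\in\mathbb C$. For large $n$, the left side of
$$\xi(T+n\theta)-\xi(T-n\theta)=\sum_{i=-n}^{n-1}\psi(T+i\theta)$$
is holomorphic outside two disjoint closed discs that do not contain $T_0$. By analytic continuation, the right side is holomorphic at $T_0$. This is impossible if exactly one of its terms has a pole there. ∎

In parts (b) and (c) below, homogeneity shows that the series have the stated form, with constant coefficients $\alpha_j$ and $\dot\alpha_j$. Recall that $T=x/h$.

**Lemma 5.**

(a) *The series $A[1]\in\mathbb C[[h]]$ diverges.*

(b) *Let $g_0=(1-\theta)/x$ with $\theta\ne0$. If $A[g_0]=\sum\alpha_jT^{-j}$ converges, then $1/\theta\in\mathbb Z$.*

(c) *Let $\theta=\pm1/m$ with $m\ge1$ an integer, and let $\beta>0$ be a non-integer. Then the following series diverges:*
$$\dot A=\frac{d}{d\epsilon}\Big|_{\epsilon=0}A[g_0+\epsilon x^{\beta-1}]=x^\beta\sum_j\dot\alpha_jT^{-j}.$$

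*Proof.* (a) Put $p=1/h$. Then $F^*p=p-1$, so $V(p)=-1$ and $V(h)=h^2$. If $A$ converges, then $\xi=V(x)=h^2/A$ is a function of $p$ holomorphic near $\infty$. Applying $V$ to $F^*x=x+1/p$ gives $\xi(p-1)-\xi(p)=p^{-2}$. This contradicts Lemma 4.

For (b) and (c), introduce
$$K=\frac{V(x)}{x\,V(T)}=\frac1{T(1-TA)}.$$
Here $1-TA=1-xg+O(h)$ is invertible for $g=g_0+\epsilon x^{\beta-1}$, when $x$ is near 1 and $\epsilon$ is small. Apply $V$ to the logarithm of the first equation in (6), and to the second equation written as $F^*(T+xg)=T+1$. Dividing the results gives
$$F^*\left(\frac{K}{1+x(xg)'K}\right)=K+\frac1{T+1}-\frac1T.\tag{7}$$

(b) For $g=g_0$, the series $K=K_0(T)$ satisfies
$$K_0(T+\theta)-K_0(T)=\frac1{T+1}-\frac1T.\tag{8}$$
If $A[g_0]$ converges, so does $K_0$. By Lemma 4, the points $0$ and $-1$ lie in one coset of $\theta\mathbb Z$.

(c) Put
$$\Pi(T)=\prod_{i=0}^{m-1}\Bigl(T+\frac im\Bigr)\ \text{ if }\theta=\frac1m,\qquad \Pi(T)=\prod_{i=1}^{m}\Bigl(T+\frac im\Bigr)^{-1}\ \text{ if }\theta=-\frac1m.$$
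Then $\Pi(T+\theta)=(1+1/T)\Pi(T)$. By (8), $K_0-\Pi'/\Pi$ is a $\theta$-periodic formal series in $1/T$ with no constant term. Hence $K_0=\Pi'/\Pi$.

Suppose $\dot A$ converges. Then $\dot K=T^2K_0^2\dot A=x^\beta v(T)$, with $v$ holomorphic near $\infty$. For $g=g_0+\epsilon x^{\beta-1}$ we have
$$x(xg)'=\epsilon\beta x^\beta,\qquad F^*T=T+\theta-\epsilon(F^*x)^\beta.$$
Differentiating (7) at $\epsilon=0$ therefore gives
$$(1+1/T)^\beta\,\bigl(v-K_0'-\beta K_0^2\bigr)(T+\theta)=v(T).$$

Fix a branch of $\Pi^\beta$ on the upper half-plane and put $u=\beta\Pi^\beta v$. Since $(\Pi^\beta)''=\beta\Pi^\beta(K_0'+\beta K_0^2)$, we get $u(T)-u(T-\theta)=(\Pi^\beta)''(T)$ for large $\operatorname{Im}T$. Summing,
$$u(T+n\theta)-u(T-(n+1)\theta)=\sum_{|i|\le n}(\Pi^\beta)''(T+i\theta).\tag{9}$$
For large $n$ the left side extends holomorphically to the half-strip $|\operatorname{Re}T|<1$, $\operatorname{Im}T>-1$.

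Let $t_1<\dots<t_m$ be the finite zeros or poles of $\Pi$; they lie in $\theta\mathbb Z$. On the upper half-plane put
$$G(T)=\sum_{i=1}^m\Pi^\beta(T+t_i).$$
The terms on the right of (9) that do not belong to $G''$ are holomorphic at $0$. So $G''$ extends holomorphically to $0$. But near $0$ we have $G=\sum_{l\ge0}a_lT^{l\pm\beta}$, with the sign of $\theta$. Since $\beta\notin\mathbb Z$, all $a_l$ must vanish, so $G\equiv0$.

This is impossible. At $T=t_m-t_1$ the first summand of $G$ has a branch point, while all the others are holomorphic. ∎

### 5.3. Carrying convergence to the singularities

Assume the hypotheses of Theorem C. Let $C$ be the compact Riemann surface with function field $\mathbb C(x,g)$, and let $N$ be the degree of $x:C\to\mathbb P^1$. The given germ is a point $b\in C$. After a Möbius change we may assume that $x(b)$ is finite, that $x$ is unramified over $\infty$, and that every branch of $g$ at infinity is $2/x+O(x^{-2})$.

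Let $\Sigma\subset C$ be the finite set of ramification points of $x$ and poles of $g$. The $A_j$ are meromorphic on $C$ and holomorphic outside $\Sigma$.

When working at a point $a\in\Sigma$, we translate $x$ so that $x=\zeta^e$ for a local parameter $\zeta$ at $a$. Let $\kappa\ge1$ be the least number such that $x^\kappa g$ is bounded there. Then $e\kappa$ is an integer, and $g^{(i)}=O(x^{-\kappa-i})$. Since $\kappa+i\le\kappa(i+1)$, homogeneity shows that $x^{j\kappa}A_j$ is holomorphic at $a$.

**Lemma 6.** *For each $a\in\Sigma$ there is $M$ such that $|x^{j\kappa}A_j|\le M^j$ for all $j$, on a fixed disc about $a$.*

*Proof.* By Riemann–Roch there is a nonzero meromorphic function $\Phi$ on $C$, holomorphic outside $b$, that vanishes to order at least $e\kappa$ at each point of $\Sigma$. Then $\Phi^jA_j$ is holomorphic on $C\setminus\{b\}$.

By Lemma 3, $|\Phi^jA_j|\le M_1^j$ on a small circle about $b$. By the maximum principle the same bound holds outside that circle. Hence $|A_j|\le M_2^j$ on a small circle about $a$ on which $\Phi$ has no zero. Now apply the maximum principle to $x^{j\kappa}A_j$ inside this second circle. ∎

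**Lemma 7.** *At every $a\in\Sigma$ we have $\kappa=1$, and the number $r_a=\lim xg$ lies in $\{1\}\cup\{1\pm1/m:m\ge1\}$. If $a$ is a ramification point, then $r_a=1$.*

*Proof.* Suppose $\kappa>1$, so that $g\sim cx^{-\kappa}$ with $c\neq0$. Every monomial of $A_j$ that contains a derivative of $g$ is $o(x^{-j\kappa})$. So the value of $x^{j\kappa}A_j$ at $a$ is $c^jA_j[1]$. Lemma 6 then makes $A[1]$ convergent, contrary to Lemma 5(a).

Thus $\kappa=1$. Write $r_a=1-\theta$ and $g_0=r_a/x$. The value of $x^jA_j$ at $a$ is the coefficient $\alpha_j$ of $A[g_0]$. By Lemmas 6 and 5(b), either $\theta=0$ or $\theta=\pm1/m$.

Suppose now that $e>1$ and $\theta\ne0$. Put $\tilde g(\zeta)=g(\omega\zeta)$, where $\omega$ is a primitive $e$-th root of unity. Since $x$ and $g$ generate the function field, $\tilde g\ne g$. Integer powers of $x$ cancel in $g-\tilde g$, so
$$g-\tilde g=cx^{\beta-1}(1+O(\zeta)),\qquad c\ne0,\quad\beta>0,\quad\beta\notin\mathbb Z.$$

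The function $x^jA_j[g]$ is a polynomial in the quantities $x^{i+1}g^{(i)}$. These are holomorphic at $a$, and their values at $a$ are the same for $g$, $\tilde g$ and $g_0$. Taylor's formula gives
$$x^j\bigl(A_j[g]-A_j[\tilde g]\bigr)=c\,\dot\alpha_j\,x^\beta+o(x^\beta).$$
Since $A_j[\tilde g](\zeta)=A_j[g](\omega\zeta)$, Lemma 6 bounds the left side by $2M^j$ on a fixed disc. Cauchy's estimate for the coefficient of $\zeta^{e\beta}$ then shows that $\dot\alpha_j$ grows at most exponentially. This contradicts Lemma 5(c). ∎

### 5.4. End of the proof

Suppose $N>1$. Let $B\subset\Sigma$ be the set of ramification points, with ramification indices $e_a$, and let $p_C$ be the genus of $C$. The form $g\,dx$ has only simple poles. Its residue is $e_ar_a$ at $a\in\Sigma$, and $-2$ at each of the $N$ points over infinity. The residue theorem and the Riemann–Hurwitz formula give
$$\sum_{a\in B}e_a+\sum_{a\in\Sigma\setminus B}r_a=2N,\qquad\sum_{a\in B}(e_a-1)=2N-2+2p_C.$$
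Subtracting,
$$2p_C+|B|+\sum_{a\in\Sigma\setminus B}r_a=2.$$

Riemann–Hurwitz also gives $|B|\ge2$, because $e_a\le N$. By Lemma 7, each $r_a$ in the last sum is positive. Hence $p_C=0$, the set $\Sigma=B$ consists of two points $a_1,a_2$, and both have ramification index $N$. The form
$$g\,dx-\frac{dx}{x-x(a_1)}-\frac{dx}{x-x(a_2)}$$
is then holomorphic on $C\cong\mathbb P^1$, so it vanishes. Thus $g\in\mathbb C(x)$, contradicting $N>1$.

Therefore $N=1$ and $g$ is rational. Lemmas 7 and 1 show that the billiard is rationally integrable. ∎

### 5.5. Proof of Corollary D

The given analytic function complexifies to a germ of first integral. By Theorem C and analytic continuation along the ellipse, the billiard is rationally integrable. It has no real poles, so its poles occur in conjugate pairs with equal real residues. The residues must therefore be $(1,1)$ or $(\frac12,\frac12,\frac12,\frac12)$. So the billiard is of pencil type. It has a real quadratic integral $R_0$ that is finite outside the ellipse.

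On each leaf other than the ellipse, $F$ induces an orientation-preserving circle homeomorphism that preserves $R_0$. If its rotation number is irrational, every orbit accumulates on the unique minimal set, so $R_0$ is constant on the leaf.

If the rotation number is rational with denominator $q$, every value of $R_0$ on the leaf is attained at a $q$-periodic point. Suppose $R_0$ were nonconstant on the leaf. Poncelet's porism would then make $F^q$ the identity on infinitely many algebraic curves, and hence everywhere. This contradicts (5).

So every leaf is a level conic of $R_0$. ∎

## References

[F] W. Floyd, *Growth of planar Coxeter groups, P.V. numbers, and Salem numbers*, Math. Ann. 293 (1992).

[G1] A. Glutsyuk, *On rationally integrable planar dual and projective billiards*, arXiv:2112.07056.

[G2] A. Glutsyuk, *On exotic rationally integrable planar dual billiards I. Complex geometry and type of dynamics*, arXiv:2605.24434.

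[G3] A. Glutsyuk, *On complex algebraic caustics in planar and projective billiards*, arXiv:2509.11257.

[GH] P. Griffiths, J. Harris, *On Cayley's explicit solution to Poncelet's porism*, Enseign. Math. 24 (1978).

[H] R. Halburd, *Elementary exact calculations of degree growth and entropy for discrete equations*, Proc. R. Soc. A 473 (2017).

[K] D. Kubert, *Universal bounds on the torsion of elliptic curves*, Proc. London Math. Soc. 33 (1976).

[MM] S. Marvizi, R. Melrose, *Spectral invariants of convex planar regions*, J. Differential Geom. 17 (1982).

[O] OpenAI, *Rigidity of smooth billiards with a continuous caustic collar*, preprint, 24 September 2026, github.com/openai/math.

[PM] R. Pérez-Marco, *Convergence or generic divergence of the Birkhoff normal form*, Ann. of Math. 157 (2003).

[S] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

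[T] S. Tabachnikov, *On algebraically integrable outer billiards*, Pacific J. Math. 235 (2008).

[Z] R. Zander, *On the singularity structure of Kahan discretizations of a class of quadratic vector fields*, arXiv:2003.01659.
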